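\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Lossless multiplexing of chaotic signals up to channel capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider discrete chaotic signals that share one channel with independent, identically distributed additive noise of arbitrary law. If their total topological entropy is below the capacity of the channel, one fixed function of the current states multiplexes them without loss: for every initial condition, with probability one, all signals are recovered exactly after a finite transient. The entropy threshold is sharp. The multiplexer is continuous in the symbolic sequence, and $L$ symbols determine it to within $O(L^{-1/2})$. This order is also sharp: for binary maps in Gaussian noise, every multiplexer of order $o(L^{-1/2})$ has a positive error rate. As a consequence, we answer a question of Nagaraj and Vaidya about channel noise as large as the signal.
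\end{abstract}

\section{Motivation}

Suppose that several chaotic signals must travel over one noisy line and that the receiver wants each of them back exactly. A chaotic trajectory is determined by its symbolic sequence, so it is enough to protect the symbols. The simplest transmitter has no memory and no clock. At each step it applies the same function to the current states and sends the result.

We ask how much noise such a transmitter can withstand, whether it can serve every trajectory, and how regular its function can be.

\section{Existing work and their limitations}

Early schemes used chaotic synchronization \cite{TS,LD}. Vaidya \cite{Vaidya} and Nagaraj and Vaidya \cite{NV} replaced it by invariance of the symbolic sequence. Methods 1 and 2 of \cite{NV} need bounded noise. For $k$ binary maps, Method 2 tolerates noise of width $2^{-k}$. Method 3 accepts noise as large as the signal, but only if the sender adds it and the channel is lossless. That paper asks whether one method can combine a lossy channel with noise of full magnitude.

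Unbounded noise is a real obstacle. Lalley \cite{Lalley} and Lalley and Nobel \cite{LN} showed that Gaussian noise cannot be removed from directly observed orbits of hyperbolic systems. The reason is that two different orbits can have summable differences.

The closest positive result is due to Kieffer \cite{Kieffer}, who extended work of Gray, Ornstein and Dobrushin \cite{GOD}. An ergodic source with entropy below capacity can be sent with zero error probability by stationary codes. \v{S}ujan \cite{Sujan} treated aperiodic non-ergodic sources, and \cite{Kieffer2} concerns the coding time that perfect transmission requires. These results cover channels with memory and use the entropy of a given source law. However, they apply only to almost every sequence under that law. The encoder may read the whole past and future of the source, and no modulus of continuity is provided.

Kawan and Y\"uksel \cite{KY} track a deterministic system to any fixed accuracy when capacity exceeds topological entropy, using time-varying encoders with memory. Merhav \cite{Merhav} block-codes the itinerary of a chaotic map to estimate its initial state. MacDonald \cite{MacDonald} obtains recovery of every sequence, but for deterministic channels.

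\subsection{New Approach}

Let $T_1,\dots,T_k$ be maps, each with a finite partition whose itineraries determine points. The signals are $X_i(n+1)=T_iX_i(n)$, $n\ge1$. Let $s_n\in A$ be the $k$-tuple of symbols at time $n$. A word is \emph{admissible} if it occurs in some joint itinerary. Let $W_p$ be the number of admissible words of length $p$. The total topological entropy is
\[
h=\lim_{p\to\infty}\frac{\log W_p}{p}=\inf_p\frac{\log W_p}{p}=h_1+\dots+h_k .
\]
Logarithms are natural. The binary map has $h_i=\log2$.

The states at time $n$ determine, and are determined by, $(s_n,s_{n+1},\dots)$. A \emph{multiplexer} is a function $\Phi$ of the current states with values in $[0,1]$. We therefore write
\[
Z_n=\Phi(s_n,s_{n+1},\dots),\qquad Y_n=Z_n+N_n .
\]
The receiver sees $Y_n$. The $N_n$ are i.i.d.\ with an arbitrary known law. The capacity is $C=\sup I(Z;Z+N)$, where the supremum is over laws of $Z$ on $[0,1]$. We measure regularity by the variations
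\[
v_L(\Phi)=\sup\{|\Phi(s)-\Phi(s')| : s_1=s_1',\dots,s_L=s_L'\}.
\]

\begin{theorem}\label{main}
Let $a>0$. If $h<C$, there is a multiplexer with $v_L(\Phi)=O(L^{-1/2})$ for which the following hold.
\begin{enumerate}
\item[(i)] For all large $m$ there is a decoder that reads $Y_1,\dots,Y_m$ and, for every choice of initial conditions, outputs all the symbols $s_n$ with $\sqrt m\le n\le m-\sqrt m$ without error, with probability at least $1-m^{-a}$.
\item[(ii)] There is a decoder that reads $Y_1,Y_2,\dots$ and, for every choice of initial conditions, outputs $X_1(n),\dots,X_k(n)$ and $N_n$ exactly for all $n\ge\tau$. Here $\tau$ is almost surely finite and $\Pr(\tau>n)=O(n^{-a})$.
\end{enumerate}
If $h>C$, the worst-case error probability in (i) cannot tend to zero for any transmitter, even one with memory and a clock.
\end{theorem}

\begin{theorem}\label{smooth}
Take $k\ge1$ binary maps with independent uniform initial conditions, and Gaussian noise of variance $\sigma^2>0$. Suppose that
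\[
\limsup_{L\to\infty}\sqrt L\,v_L(\Phi)<2\sqrt2\,\sigma .
\]
Then there is $p_0>0$ such that any estimates $\hat s_n$ computed from the whole sequence $Y_1,Y_2,\dots$ satisfy $\frac1m\sum_{n\le m}\Pr(\hat s_n\ne s_n)\ge p_0$ for every $m$.
\end{theorem}

For small $\sigma$ we have $C>k\log2$, so both theorems apply and $L^{-1/2}$ is exactly the critical order. Theorem~\ref{smooth} covers variations that are not even square-summable, where the argument of \cite{Lalley,LN} does not apply.

\begin{corollary}\label{uniform}
Let the channel noise be uniform on an interval of length $w\ge1$. Any number of signals can be multiplexed without loss if $h<(\log2)/w$. This is impossible, in the sense of Theorem~\ref{main}, if $h>(\log2)/w$.
\end{corollary}

The case $w=1$ answers the question of \cite{NV}, apart from the boundary $h=\log2$. For example, 24 signals from $x\mapsto1.029\,x \bmod 1$ can be separated, since $24\log1.029<\log2$. Two signals from the binary map cannot.

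Several ingredients are borrowed. We use Krieger's markers \cite{Krieger}, superposition as in \cite{Cover,Vaidya}, random time-invariant linear codes as in \cite{SH}, and Gallager's fractional union bound \cite{Gallager}. The balance of energy and entropy over all scales follows the one-dimensional $1/r^2$ Ising model \cite{Thouless,FS}. The exponent $1/2$ also appears in random coin tossing \cite{HK}.

\section{Method 4}

We continue the numbering of \cite{NV}. Assume $h<C$, and identify $A$ with a subset of a prime field $\F_q$. The multiplexer has a base layer, which narrows the symbols down to short lists, and infinitely many faint check layers, which remove the remaining doubt.

\subsection{Block codes with slack}

\begin{lemma}\label{block}
There are a finite set $V\subset(0,1)$, a number $\eps>0$, an integer $M\ge2$ and numbers $\eta_p\to0$ with the following property. The admissible words of length $p$ have codewords in $V^p$ that can be decoded with error probability at most $\eta_p$ each. This remains true if every transmitted value is shifted by an arbitrary fixed amount in $[0,\eps]$ and the decoder ignores the samples in any given residue class modulo $M$. Moreover, the points of $V$ are at least $\eps$ apart and $\max V+\eps\le1$.
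\end{lemma}

\begin{proof}
Let $Y=Z+N$ and let $Z'$ be an independent copy of $Z$. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE} states that $I(Z;Y)$ is the supremum of $\E f(Z,Y)-\log\E e^{f(Z',Y)}$ over bounded continuous $f$. By dominated convergence, bounded Lipschitz $f$ suffice. Choose such an $f$ and a law of $Z$ for which this expression exceeds $h$. The expression is weakly continuous in the law of $Z$, so we may take that law supported on a finite set $V\subset(0,1)$. Subtract a constant from $f$ so that $\E e^{f(Z',Y)}=1$. Then $\E f(Z,Y)=h+3\gamma$ with $\gamma>0$.

Draw $2W_p$ codewords with i.i.d.\ letters from this law, and send one of them without shifts. Give each codeword $c$ the score $\sum_nf(c_n,Y_n)$. By the law of large numbers, the sent word scores at least $p(h+2\gamma)$ with probability tending to one. By Markov's inequality, some other word scores at least $p(h+\gamma)$ with probability at most $2W_pe^{-p(h+\gamma)}\to0$. Fix a code that does at least as well as the average, and keep its better half. Each remaining codeword then wins by a margin $p\gamma$, except with a probability that tends to zero uniformly.

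Choose $\eps$ and $M$ with $\eps\operatorname{Lip}(f)+\|f\|_\infty/M<\gamma/2$. For large $p$, the shifts and omissions change each score by less than $p\gamma/2$, so the winner is unchanged. Finally, decrease $\eps$ to meet the last two conditions.
\end{proof}

\subsection{The base layer}

Given $\ell$, the \emph{cells} are the integer intervals $(i\ell,(i+1)\ell]$. We write $s_c$ for the word of $s$ on a cell $c$.

\begin{lemma}\label{base}
For any $\delta,\eta>0$ there are arbitrarily large $\ell$, each with an integer $r$ and a function $B:\F_q^{2r+1}\to V$, such that the following holds. Fix any trajectory and suppose that $Z_n-B(s_n,\dots,s_{n+2r})\in[0,\eps]$ for all $n$. For each cell $c\subset(r,\infty)$, the samples $Y_n$ with $n+r\in c$ and $M\nmid n$ determine a list $\Lambda_c$ of at most $e^{\delta\ell}$ words, and $\Pr(s_c\notin\Lambda_c)\le\eta$.
\end{lemma}

\begin{proof}
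Fix an integer $K\ge2$ with $K\delta\ge5\log q$. Let $P$ be large and put $\ell=KP$.

\emph{Marks.} Enumerate the words of length $2\ell+1$ over $\F_q$ that have no period less than $P$. Given a two-sided sequence $s$, go through these words once. At the step for the word $\omega$, mark each position $t$ such that $s_{[t-\ell,t+\ell]}=\omega$ and no mark from an earlier step is at distance less than $P$ from $t$. Two marks made at the same step are at least $P$ apart, since otherwise $\omega$ would have a shorter period. Hence all marks are at least $P$ apart. If $t$ has no mark at distance less than $P$, then $s_{[t-\ell,t+\ell]}$ has a period less than $P$. The rule commutes with the shift and reads a bounded neighbourhood of $t$.

\emph{Code.} Suppose that $t<t'$ are consecutive marks, $t'-t<2P$, and $s_{[t,t')}$ is admissible. Then write its codeword from Lemma~\ref{block} on $[t,t')$. Write a fixed element of $V$ at all other positions. For some $r$, the letter written at each position $t$ is a fixed function $B(s_{t-r},\dots,s_{t+r})$. It is transmitted at time $t-r$. We may extend the true itinerary to the left arbitrarily, since this does not affect the letters at $t>r$.

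\emph{List.} If some position of $c$ has no mark at distance less than $P$, then $s_c$ has a period less than $P$. Put all such words in $\Lambda_c$; there are at most $q^P$.

Otherwise $c$ contains at most $K$ marks, their gaps lie in $[P,2P)$, and fewer than $4P$ positions of $c$ lie outside the gaps. The receiver tries every pattern of marks with these properties. It decodes each gap by Lemma~\ref{block}, fills the other positions in all possible ways, and adds the results to $\Lambda_c$. For large $P$,
\[
|\Lambda_c|\le q^P+(\ell+1)^Kq^{4P}\le q^{5P}\le e^{\delta\ell}.
\]
The true pattern is among those tried. So the failure probability is at most $K\max_{P\le p<2P}\eta_p$, which is at most $\eta$ for large $P$.
\end{proof}

\subsection{The check layers}

The next lemma makes one wrong symbol visible at many times, whatever other errors surround it. It is proved in the Appendix.

\begin{lemma}\label{check}
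For every $L\ge1$ there is a linear map $G_L:\F_q^{8L}\to\F_q^{24}$ with the following property. For every sequence $e$ over $\F_q$ with $e_t\ne0$, we have $G_L(e_n,\dots,e_{n+8L-1})\ne0$ for at least $L/4$ values of $n\in(t-8L,t]$.
\end{lemma}

Put
\[
Q=q^{24M},\quad D=8Q,\quad b=D^2,\quad \eps_j=\eps D^{-j},\quad L_j=\ell\,b^{j-1},
\]
where $\ell\ge M$ is chosen below. For $j\ge1$, collect the values of $G_{L_j}$ on the $M$ windows of $s$ that start at $n,\dots,n+M-1$. Label this tuple by an integer $d_j(s,n)\in\{0,\dots,Q-1\}$, using a fixed bijection. It depends only on $s_n,\dots,s_{n+9L_j-1}$. Applying Lemma~\ref{check} to $e=u-s$ gives:
\begin{equation}\label{visible}
\text{if }u_t\ne s_t,\text{ then }d_j(u,n)\ne d_j(s,n)\text{ for at least }\frac{L_j}{4M}\text{ multiples }n\text{ of }M\text{ in }(t-9L_j,t].
\end{equation}

\subsection{The algorithm}

\begin{enumerate}
\item Take $V,\eps,M$ from Lemma~\ref{block}. The characteristic function of the noise is nonzero near $0$. So we can fix $\xi\in(0,1]$ with $\E e^{i\xi N}=\varrho e^{i\theta}$ and $\varrho>0$. Put
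\[
g(y,z)=\frac{\varrho}{6}\cos\bigl(\xi(y-z)-\theta\bigr),\qquad
\kappa=\frac{\varrho^2\xi^2}{72},\qquad
\alpha=\frac{\kappa\eps^2}{80MD^2}.
\]
None of these, nor $b$, depends on $\ell$.

\item Put $\delta=\alpha/3$. Choose $\eta\in(0,1)$ so small that $x=2\eta^{\alpha/(2\log q)}$ satisfies $2bx\le b^{-5(a+2)}$. Take $\ell,r,B$ from Lemma~\ref{base} with
\[
\ell\ge M,\qquad e^{\delta\ell}+1\le e^{\alpha\ell/2},\qquad q^\ell\ge1/\eta .
\]

\item Transmit
\[
Z_n=B(s_n,\dots,s_{n+2r})+\sum_{j\ge1}\eps_j\,d_j(s,n).
\]
This defines $\Phi$. Write $\Phi_J(s,n)$ for the same expression with the sum restricted to $j\le J$.

\item Given $Y_1,\dots,Y_m$, the receiver takes the largest $J$ with $L_J\le m^{1/5}$ and puts $R=9L_J$. For large $m$ we have $R\ge2r+1$, so $\Phi_J$ reads $R$ consecutive symbols. Call a cell \emph{inner} if it lies in $(R,m]$. The positions of $[1,m+R]$ outside the inner cells are \emph{outer}; there are at most $3R$ of them.

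\item The receiver computes $\Lambda_c$ for each inner cell. It outputs a maximizer $\hat s$, over $u\in\F_q^{m+R}$, of
\[
\Gamma(u)=\sum_{n\le m,\;M\mid n}g\bigl(Y_n,\Phi_J(u,n)\bigr)-\ell\log q\cdot\#\{\text{inner }c: u_c\notin\Lambda_c\}.
\]
\end{enumerate}

The lists and the first sum use disjoint sets of samples. Their independence is essential below.

\section{Noise-resistance of Method 4}

We now prove (i) and (ii). Fix a trajectory with itinerary $s$. All probabilities refer to the noise, and all bounds are uniform in $s$.

\subsection{Size of the layers}

For $j\ge0$, the layers after the $j$th sum to at most
\begin{equation}\label{tail}
(Q-1)\sum_{i>j}\eps_i=\frac{Q-1}{D-1}\,\eps_j\le\frac{\eps_j}{8}.
\end{equation}
Hence $\Phi$ and $\Phi_J$ take values in $[0,1]$, and Lemma~\ref{base} applies. If $L\ge2r+1$ and $9L_j\le L<9L_{j+1}$, then $v_L(\Phi)\le\eps_j/8\le\eps\sqrt{\ell/L}$. This proves $v_L(\Phi)=O(L^{-1/2})$.

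\subsection{One competing sequence}

Fix $u$ and $n$. Put $z=\Phi_J(s,n)$, $z'=\Phi_J(u,n)$ and $\Delta_n=|z-z'|$. Regard $B$ as layer $0$. If $j\le J$ is the first layer in which $u$ and $s$ differ at time $n$, then \eqref{tail} gives $\Delta_n\ge\frac78\eps_j$. Consequently
\begin{equation}\label{energy}
\Delta_n^2\ge\frac12\sum_{j=1}^J\eps_j^2\,\mathbf 1\{d_j(u,n)\ne d_j(s,n)\}.
\end{equation}
If $\Delta_n>0$, we also have $|Z_n-z|\le\eps_J/8\le\Delta_n/7$, and so $|Z_n-z'|\ge6\Delta_n/7$.

Now $\E g(Y_n,z)=\frac{\varrho^2}{6}\cos(\xi(Z_n-z))$, and likewise for $z'$. Also $\cos t-\cos t'\ge(t'^2-t^2)/4$ for $0\le t\le t'\le1$. Therefore $g(Y_n,z')-g(Y_n,z)$ has mean at most $-\varrho^2\xi^2\Delta_n^2/36$. Its absolute value is at most $\varrho\xi\Delta_n/6$. Hoeffding's lemma yields
\begin{equation}\label{hoeffding}
\E\exp\bigl(g(Y_n,z')-g(Y_n,z)\bigr)\le e^{-\kappa\Delta_n^2},
\end{equation}
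which is also true when $\Delta_n=0$.

Let $S$ be the set of inner cells on which $u\ne s$. Let $\nu_j(S)$ count the \emph{level-$j$ intervals} $(iL_j,(i+1)L_j]$ that contain a cell of $S$. Thus $\nu_1(S)=|S|$. Put $\nu(S)=\nu_1(S)+\dots+\nu_J(S)$.

In each occupied level-$j$ interval, choose an inner position $t$ with $u_t\ne s_t$. Each window $(t-9L_j,t]$ lies in $[1,m]$, and any time belongs to at most ten of these windows. By \eqref{visible}, layer $j$ differs at no fewer than $\nu_j(S)L_j/(40M)$ multiples of $M$ in $[1,m]$. Since $\eps_j^2L_j=\eps^2\ell/D^2$ for every $j$, \eqref{energy} gives
\begin{equation}\label{total}
\kappa\sum_{n\le m,\;M\mid n}\Delta_n^2\ge\alpha\ell\,\nu(S).
\end{equation}

\subsection{One pattern of errors}

Fix a nonempty set $S$ of inner cells. Let $\mathcal U_S$ consist of the sequences that differ from $s$ on each cell of $S$ and agree with $s$ everywhere else. Let $F_c=\mathbf 1\{s_c\notin\Lambda_c\}$. The $F_c$ are independent, because different cells use different samples.

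Condition on all the lists. For $c\in S$, summing the list factor of $e^{\Gamma(u)-\Gamma(s)}$ over all words $u_c$ gives at most
\[
q^{\ell F_c}\bigl(|\Lambda_c|+q^\ell q^{-\ell}\bigr)\le q^{\ell F_c}e^{\alpha\ell/2}.
\]
Together with \eqref{hoeffding} and \eqref{total}, this shows that
\[
\Pr\bigl(\exists u\in\mathcal U_S:\Gamma(u)\ge\Gamma(s)\bigm|\text{lists}\bigr)
\le e^{-\alpha\ell\nu(S)/2}\prod_{c\in S}q^{\ell F_c}.
\]
The left side is at most one. So the bound remains true when its right side is raised to the power $\rho=\log(1/\eta)/(\ell\log q)\in(0,1]$. As $\E q^{\rho\ell F_c}=\E\eta^{-F_c}\le2$, we obtain
\begin{equation}\label{pattern}
\Pr\bigl(\exists u\in\mathcal U_S:\Gamma(u)\ge\Gamma(s)\bigr)
\le2^{|S|}\eta^{\alpha\nu(S)/(2\log q)}\le x^{\nu(S)}.
\end{equation}
If $u$ may also be arbitrary at the outer positions, \eqref{total} still holds. The same argument then gives the bound $q^{3R}x^{\nu(S)}$.

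\subsection{All patterns}

Let $U_j$ be the sum of $x^{\nu_1(S)+\dots+\nu_j(S)}$ over the nonempty sets $S$ of cells in one level-$j$ interval. Then
\[
U_1=x,\qquad U_{j+1}=x\bigl((1+U_j)^b-1\bigr).
\]
We have $(1+U)^b-1\le2bU$ when $0\le bU\le1$. Induction gives $U_j\le(2bx)^j/(2b)$. Since $\ell b^J>m^{1/5}$, it follows that
\[
y:=mU_J\le m\,b^{-5(a+2)J}\le\ell^{5(a+2)}m^{-a-1}.
\]
Take $m$ so large that $y\le1/2$. At most $m$ level-$J$ intervals contain inner cells, so
\begin{equation}\label{sum}
\sum_{S:\,\nu_J(S)=i}x^{\nu(S)}\le\binom miU_J^i\le y^i .
\end{equation}

Suppose that $\hat s_t\ne s_t$ for some $t\in[\sqrt m,m-\sqrt m]$. Split the positions where $\hat s\ne s$ into clusters, cutting at each gap of length at least $R$. Let $u$ equal $\hat s$ on the cluster of $t$, and equal $s$ elsewhere. Every term of $\Gamma$ reads at most $R$ consecutive symbols, so it meets at most one cluster. Correcting the cluster of $t$ in $\hat s$ therefore changes the score by $\Gamma(s)-\Gamma(u)$. Since $\hat s$ is a maximizer, $\Gamma(u)\ge\Gamma(s)$. There are two cases.

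\begin{enumerate}
\item The cluster has no outer position. By \eqref{pattern} and \eqref{sum}, this has probability at most $\sum_{i\ge1}y^i\le2y$.
\item The cluster has an outer position. It then crosses a stretch of at least $\sqrt m-2R$ inner positions and meets every block of $R$ consecutive positions in that stretch. Taking every second block shows that $\nu_J(S)\ge\sqrt m/(3R)\ge m^{3/10}/27$ for large $m$. This case has probability at most
\[
q^{3R}\sum_{i\ge m^{3/10}/27}y^i\le2\,q^{27m^{1/5}}\,2^{-m^{3/10}/27}.
\]
\end{enumerate}
The two bounds add up to at most $m^{-a}$ for large $m$. This proves (i).

For (ii), use the decoder with $m=2^i$ for the times in $(m/4,m/2]$. The probability of a wrong symbol at some time after $n$ is at most $\sum_{2^i\ge2n}2^{-ia}=O(n^{-a})$. Hence all symbols are correct from some finite time $\tau$ on. For $n\ge\tau$ they determine the states $X_i(n)$, the value $Z_n$, and $N_n=Y_n-Z_n$. \qed

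\section{Limits of any method}

\subsection{Entropy}

Suppose that $h>C$. The word $(s_n)_{\sqrt m\le n\le m-\sqrt m}$ takes at least $e^{mh}|A|^{-2\sqrt m-2}$ values. Select one trajectory for each value, and send one of these chosen uniformly. Whatever the transmitter does, $Y_1,\dots,Y_m$ carry at most $mC$ nats about the choice. By Fano's inequality, the success probability is at most
\[
\frac{mC+\log2}{mh-O(\sqrt m)}\longrightarrow\frac Ch<1 .
\]
This completes the proof of Theorem~\ref{main}. \qed

\subsection{Regularity}

We prove Theorem~\ref{smooth}. The $s_n$ are now independent and uniform on $\{0,1\}^k$. Write $v_i=v_i(\Phi)$ and $v_0=1$. Choose $c$ and $\sigma_1<\sigma$ with
\[
\limsup\sqrt L\,v_L<c<2\sqrt2\,\sigma_1,
\]
and put $\sigma_2^2=\sigma^2-\sigma_1^2$. Split the noise as $N_n=N_n'+N_n''$, with independent centred Gaussian parts of variances $\sigma_1^2$ and $\sigma_2^2$. For a large $L$, let
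\[
Z_n'=\Phi(s_n,\dots,s_{n+L-1},0,0,\dots),\qquad Y_n'=Z_n'+N_n',\qquad Y_n''=Z_n-Z_n'+N_n''.
\]
Then $Y_n=Y_n'+Y_n''$ and $|Z_n-Z_n'|\le v_L$.

Write $\mathbf s,\mathbf Y',\mathbf Y''$ for the vectors at times $1,\dots,m$, and let $\mathcal G=(s_n)_{n>m}$. The outputs after time $m$ depend only on $\mathcal G$ and on independent noise. Hence
\begin{equation}\label{split}
H(\mathbf s\mid Y_1,Y_2,\dots)\ge H(\mathbf s\mid\mathbf Y',\mathcal G)-I(\mathbf s;\mathbf Y''\mid\mathbf Y',\mathcal G).
\end{equation}
The last term is at most the mean relative entropy of $\mathbf Y''$, given all symbols, with respect to pure noise. This is at most $mv_L^2/(2\sigma_2^2)$.

For the first term, flip one bit of $s_n$. This changes $Z'_{n-i}$ by at most $v_i$ for $0\le i<L$, and changes no other $Z'$. The mean of $\mathbf Y'$ thus moves by a squared distance of at most
\[
E_L=\sum_{i<L}v_i^2\le c^2\log L+O(1).
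\]
Even when all other bits are known, any guess of this bit is wrong with probability at least
\[
p_L=\Pr\Bigl(\mathcal N(0,1)>\frac{\sqrt{E_L}}{2\sigma_1}\Bigr)\ge L^{-c^2/(8\sigma_1^2)-o(1)} .
\]
The binary entropy satisfies $H_2(p)\ge\min(p,1-p)$. So the chain rule gives $H(\mathbf s\mid\mathbf Y',\mathcal G)\ge mp_L$.

Since $c^2<8\sigma_1^2$ and $v_L^2=O(1/L)$, we can fix $L$ such that $h_0=p_L-v_L^2/(2\sigma_2^2)>0$. By \eqref{split}, $H(\mathbf s\mid Y_1,Y_2,\dots)\ge mh_0$ for every $m$. If $\bar p$ is the average symbol error probability, Fano's inequality and concavity give $H_2(\bar p)+\bar p\,k\log2\ge h_0$. This bounds $\bar p$ away from zero. \qed

\subsection{Uniform noise}

We prove Corollary~\ref{uniform}. Let $N$ be uniform on $[0,w]$. The output lies in an interval of length $1+w$, so $C\le\log(1+1/w)$. For $w=1$, the inputs $0$ and $1$ attain this bound, and $C=\log2$.

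For $w>1$, the output falls in $[1,w]$ with probability $1-1/w$ and is uniform there, whatever the input. On the complementary event, closing up this gap gives exactly the channel with $w=1$. Hence $C=(\log2)/w$, and Theorem~\ref{main} applies. \qed

\section{Remarks on the Method}

\begin{enumerate}
\item For $k$ binary maps, the bound $C\le\log(1+1/w)$ forces $w\le1/(2^k-1)$. So Method 2 is nearly optimal for these maps and uniform noise. The gain here is for general maps and general noise. In Gaussian noise Method 2 has a positive error rate, because its $v_1$ is zero.

\item The transient cannot be avoided in general. In Gaussian noise, two initial conditions with the same image produce equivalent output laws. If the signals and observations extend over all of $\mathbb Z$, we can apply (i) to windows of length $2^i$ centred at each time. The Borel--Cantelli lemma then recovers the whole trajectory almost surely.

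\item For a record of known length $m$, the transmitter may send $\Phi_J$ instead of $\Phi$. The proof is unchanged, and only $O(m^{1/5})$ symbols of the state are needed.

\item Continuity refers to the symbolic sequence. Like Methods 2 and 3, Method 4 may jump at partition boundaries and their preimages.

\item As in \cite{NV}, the noise itself is recovered exactly. An additional payload with a continuous distribution, on top of channel noise, is a different matter. By Fano's inequality it cannot be recovered exactly from finitely many samples when $C<\infty$.

\item These are existence results. The constants are large, the decoder is an exhaustive search, and no simulations are reported.
\end{enumerate}

\section{Conclusions and Open Problems}

A transmitter without memory or clock can multiplex chaotic signals without loss whenever their total entropy is below capacity. It can do so for every trajectory, periodic ones included, and for every law of i.i.d.\ additive noise. In Gaussian noise, the best possible order of its variations for binary maps is $L^{-1/2}$.

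We have not decided the boundary case $h=C$, nor found the best constant in front of $L^{-1/2}$. It is also open whether the same order can be reached by a function that is continuous on the interval itself, or by an explicit scheme with a fast decoder.

\begin{thebibliography}{99}
\bibitem{NV} N. Nagaraj and P. G. Vaidya, Multiplexing of discrete chaotic signals in presence of noise, arXiv:0810.5221.
\bibitem{Vaidya} P. G. Vaidya, Separating a mixture of chaotic signals, arXiv:0905.0212.
\bibitem{TS} L. S. Tsimring and M. M. Sushchik, Phys. Lett. A \textbf{213}, 155 (1996).
\bibitem{LD} Y. Liu and P. Davis, Phys. Rev. E \textbf{61}, R2176 (2000).
\bibitem{Lalley} S. P. Lalley, Beneath the noise, chaos, Ann. Statist. \textbf{27}, 461 (1999).
\bibitem{LN} S. P. Lalley and A. B. Nobel, Denoising deterministic time series, arXiv:nlin/0604052.
\bibitem{Kieffer} J. C. Kieffer, Zero-error stationary coding over stationary channels, Z. Wahrsch. Verw. Gebiete \textbf{56}, 113 (1981).
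\bibitem{GOD} R. M. Gray, D. S. Ornstein and R. L. Dobrushin, Ann. Probab. \textbf{8}, 639 (1980).
\bibitem{Sujan} \v{S}. \v{S}ujan, Kybernetika \textbf{18}, 465 (1982).
\bibitem{Kieffer2} J. C. Kieffer, Perfect transmission over a discrete memoryless channel requires infinite expected coding time, J. Combin. Inform. System Sci. \textbf{5} (1980).
\bibitem{KY} C. Kawan and S. Y\"uksel, Metric and topological entropy bounds for optimal coding of stochastic dynamical systems, arXiv:1612.00564.
\bibitem{Merhav} N. Merhav, Trade-offs between weak-noise performance and probability of anomaly in parameter estimation from noisy chaotic signals, arXiv:2308.00506.
\bibitem{MacDonald} S. MacDonald, Encoding subshifts through sliding block codes, arXiv:2210.08150.
\bibitem{Krieger} W. Krieger, On the subsystems of topological Markov chains, Ergodic Theory Dynam. Systems \textbf{2}, 195 (1982).
\bibitem{Cover} T. M. Cover, Broadcast channels, IEEE Trans. Inform. Theory \textbf{18}, 2 (1972).
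\bibitem{SH} R. T. Sukhavasi and B. Hassibi, Linear error correcting codes with anytime reliability, arXiv:1102.3526.
\bibitem{Gallager} R. G. Gallager, IEEE Trans. Inform. Theory \textbf{11}, 3 (1965).
\bibitem{Thouless} D. J. Thouless, Phys. Rev. \textbf{187}, 732 (1969).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Comm. Math. Phys. \textbf{84}, 87 (1982).
\bibitem{HK} M. Harris and M. Keane, Random coin tossing, Probab. Theory Related Fields \textbf{109}, 27 (1997).
\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations} (Wiley, 1997).
\bibitem{Massey} J. L. Massey, Shift-register synthesis and BCH decoding, IEEE Trans. Inform. Theory \textbf{15}, 122 (1969).
\end{thebibliography}

\section*{Appendix: Existence of the Check Maps}

We prove Lemma~\ref{check}. The link between low rank and short recurrences used here is familiar from shift-register theory \cite{Massey}.

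Shift indices so that $t=8L$, and consider the rows
\[
\mathbf e_n=(e_n,\dots,e_{n+8L-1}),\qquad 1\le n\le8L .
\]
Each contains $e_{8L}\ne0$. Choose the linear map $G$ uniformly at random. Linearly independent rows have independent uniform images. Call a group of $p$ independent rows \emph{weak} if more than $p/2$ of its images vanish. A fixed group is weak with probability at most $2^pq^{-12p}$.

\medskip\noindent\emph{Case 1: the rows have rank at least $2L$.}
Select one group of $2L$ independent rows. There are at most $q^{16L}$ choices of $(e_1,\dots,e_{16L-1})$. So the probability that some selected group is weak is at most $(2q^{-4})^{2L}\le1/64$. A group that is not weak has at least $L$ nonzero images.

\medskip\noindent\emph{Case 2: the rank is less than $2L$.}
Then, for some $1\le d<2L$, the row $\mathbf e_{d+1}$ is a combination of the earlier rows. That is,
\begin{equation}\label{rec}
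e_{n+d}=\sum_{j=0}^{d-1}a_je_{n+j}\qquad(1\le n\le8L).
\end{equation}
Let $e'$ be the infinite solution of this recurrence with the same first $d$ terms as $e$. Its rows $\mathbf e'_n$ span a space of dimension at most $d$, and $e'=e$ on $[1,8L]$.

We claim that $e'=e$ on $[1,12L]$. Otherwise let $i\in(8L,12L]$ be the first disagreement. The $4L$ vectors $\mathbf e_n-\mathbf e'_n$ with $i-8L<n\le i-4L$ have their first nonzero entries in different places, so they are independent. The corresponding rows $\mathbf e_n$ then have rank at least $4L-d>2L$, a contradiction.

Thus the rows with $2L<n\le4L$ are rows of the sequence $f=(e'_n)_{n>2L}$. This sequence is nonzero because it contains $e_{8L}$. For the same reason, not all $a_j$ vanish. Dropping the initial zero coefficients from \eqref{rec} shows that $f$ obeys a recurrence of order at most $d$ with nonzero constant coefficient.

Let $\mathcal V$ be the span of the forward shifts of $f$, and let $p=\dim\mathcal V$, so that $1\le p<2L$. The shift is invertible on $\mathcal V$, and the first $p$ shifts of $f$ form a basis. Hence any $p$ consecutive shifts form a basis. An element of $\mathcal V$ is determined by its first $d$ entries, so any $p$ consecutive rows of $f$ are independent.

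Divide the rows with $2L<n\le4L$ into $\lfloor2L/p\rfloor$ groups of $p$ consecutive rows, discarding the remainder. These groups cover at least $L$ rows. By Markov's inequality, at least half of the groups are weak with probability at most $2\cdot2^pq^{-12p}$. For a given $p$, the sequence $f$ is determined by $p$ recurrence coefficients and $p$ initial values, so there are at most $q^{2p}$ choices. The probability that at least half of the groups are weak for some $f$ is therefore at most
\[
\sum_{p\ge1}2\,(2q^{-10})^p<\frac12 .
\]
When fewer than half are weak, at least $L/4$ rows have nonzero images.

\medskip
The two failure probabilities add up to less than one. Hence one map $G$ works for every $e$. \qed

\end{document}
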